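# A short proof of the Kleene–Møller theorems on self-shrinkers of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene and Møller proved that a complete embedded self-shrinker of revolution is a hyperplane, a round cylinder, a round sphere or an $S^1\times S^{n-1}$. They also classified the conical ends of revolution. We give short, self-contained proofs of both theorems, in all dimensions and without assuming properness. The ingredients are three first-order identities, one Wronskian and one second-derivative test.

## 1. Introduction

A hypersurface in $\mathbb R^{n+1}$, $n\ge2$, is a *self-shrinker* if $H=\frac12\langle X,\nu\rangle$. Put $m=n-1$, and write $X=(x,y)\in\mathbb R\times\mathbb R^n$ and $r=|y|$.

A hypersurface of revolution about the $x$-axis is generated by a unit-speed curve $\gamma(s)=(x(s),r(s))$ in the half-plane $r>0$. For the normal $(-r',x')$, its principal curvatures are the curvature $\kappa$ of $\gamma$ and, with multiplicity $m$, the number $\mu=x'/r$. The shrinker equation becomes
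$$
x''=\kappa r',\qquad r''=-\kappa x',\qquad H=\kappa+m\mu=\tfrac12(rx'-xr'). \tag{1}
$$
A *profile* is a maximally extended unit-speed solution of (1) in $r>0$. It is *simple* if it is injective or traces a simple closed curve. For a graph $r=u(x)$, equation (1) reads
$$
u_{xx}=(1+u_x^2)\Big(\frac mu-\frac h2\Big),\qquad\text{where } h=u-xu_x=\frac{2H}{x'}. \tag{2}
$$

We prove the following results, which comprise Theorems 1–4 of [KM].

**Theorem A.** *A simple profile is the $r$-axis, the line $r=\sqrt{2m}$, the semicircle $x^2+r^2=2n$, or a closed curve meeting the $r$-axis exactly twice.*

*Consequently, a complete embedded self-shrinker of revolution is a hyperplane, the round cylinder $\mathbb R\times S^{n-1}$ of radius $\sqrt{2(n-1)}$, the round sphere of radius $\sqrt{2n}$, or a smooth embedded $S^1\times S^{n-1}$.*

**Theorem B.** *For each $\sigma>0$ there is a unique positive solution $u_\sigma$ of (2) on $[0,\infty)$ with $u_\sigma(x)/x\to\sigma$ as $x\to\infty$. Every positive solution on a half-line $(x_*,\infty)$, $x_*\ge0$, is the constant $\sqrt{2m}$ or the restriction of some $u_\sigma$. Moreover:*

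1. *$u_\sigma>\sigma x$ and $u_\sigma(0)<\sqrt{2m}$;*
2. *$u_\sigma-\sigma x=O(x^{-1})$ and $(u_\sigma)_x-\sigma=O(x^{-2})$ as $x\to\infty$;*
3. *the hypersurface generated by $u_\sigma$ has $H>0$;*
4. *$u_\sigma$ is strictly convex, and $0<(u_\sigma)_x<\sigma$ on $[0,\infty)$;*
5. *the profile containing the graph of $u_\sigma$ is not simple.*

### Previous proofs

Kleene and Møller [KM] prove Theorem B using an integral equation, a contraction mapping, smooth dependence on $\sigma$, linearization at the plane and a continuity argument. Their proof of Theorem A uses these conical ends, an analysis of all maximal graphs, and a sliding argument with several cases. Both proofs invoke Huisken's classification of mean convex shrinkers [H].

Song [S] reproved the compact case of the classification by a maximum principle for graphs and a case analysis, again followed by Huisken's theorem. For $n=2$, Brendle [B2] classified all properly embedded shrinkers of genus zero, with no symmetry assumption, using area minimization. Wang [W] proved uniqueness of shrinking ends asymptotic to any regular cone.

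Closed simple profiles exist, by Angenent [Ang]. Their uniqueness is a separate question, which is treated in the recent preprints [P, U1, U2] and not here.

### What is new

The theorems are those of [KM]. What is new is the proof, which has three steps.

1. Two fluxes decrease wherever $x>0$. So after its last crossing of the $r$-axis, a profile is a graph with $H>0$.
2. Along such an end, a certain product $zW$ is negative unless the profile is the cylinder or the sphere. This product is odd under reflection, so only these two profiles cross the $r$-axis exactly once.
3. A second-derivative test shows that a simple profile has only one arc on each side of the $r$-axis.

Theorem A thus becomes independent of the construction of conical ends. Step 2 also gives the convexity and monotonicity in Theorem B directly. We need no sliding argument, linearization, contraction mapping or continuity method, and we do not use Huisken's theorem.

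Beyond calculus, we use only the basic theory of ODEs, the Arzelà–Ascoli theorem and, once, Hopf's strong maximum principle. The last is used in this form: two $C^2$ shrinkers that touch at an interior point, one lying on one side of the other, coincide near that point.

### Borrowed ideas

Step 3 is a two-piece property in the sense of Ros [R], which Brendle [B2] used for shrinkers. That two complete embedded shrinkers meet in every half-space is due to Choi, Haslhofer, Hershkovits and White [CHHW]. We prove the version we need from scratch. Our proof is an algebraic form of the conformal method of Naff and Zhu [NZ], who trace it to Ilmanen. It uses the reflection trick from the two-point arguments of Andrews [And] and Brendle [B1].

Dividing a curvature by $H$ in Step 2 is Huisken's idea [H]. Formula (4) is related to the integral identity of [KM], and the approximating problem at the end of Section 6 is theirs. Silva Neto [SN] uses related monotone quantities, and an elementary uniqueness argument, for bi-rotational shrinkers.

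## 2. Fluxes and ends

The reflection $x\mapsto-x$ and the reversal $s\mapsto-s$ take profiles to profiles. The $r$-axis is a profile. By ODE uniqueness, the zeros of $x$ on any other profile are simple.

Put
$$
\rho=r^me^{-(x^2+r^2)/4},\qquad \tau=xx'+rr'.
$$
From (1) and $x'^2+r'^2=1$ we get
$$
\frac{\rho'}\rho=\frac{mr'}r-\frac\tau2,\qquad H'=\frac{\kappa\tau}2,\qquad x'\tau=x+2Hr'.
$$
Hence $(\rho x')'=\rho\,(Hr'-\frac12x'\tau)$ and $(\rho H)'=\frac{m\rho}r(Hr'-\frac12x'\tau)$. Together with $\rho\kappa=\rho H-m\rho x'/r$, this gives our three identities:
$$
(\rho x')'=-\frac{\rho x}2,\qquad (\rho H)'=-m\rho\,\frac{x}{2r},\qquad (\rho\kappa)'=m\rho\,\frac{x'r'}{r^2}. \tag{3}
$$

**Lemma 1.** *Let $\gamma$ be a profile with maximal interval $(a,b)$.*

**(a)** *If $x>0$, $x'>0$ and $H\ge0$ at $s_1$, then there is $s_0<s_1$ such that $x(s_0)=0$ and $x',H>0$ on $[s_0,s_1)$.*

**(b)** *If $x>0$ near $b$, then $x$ has a last zero $s_0$, and on $[s_0,b)$*
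$$
\rho x'=\frac12\int_s^b\rho x>0,\qquad \rho H=\frac m2\int_s^b\frac{\rho x}r>0. \tag{4}
$$

**(c)** *In case (b), one of the following holds as $s\to b$:*

- *$x\to\infty$, and $r$ does not tend to $0$;*
- *$\gamma\to(x_0,0)$ with $x_0>0$, $\gamma'\to(0,-1)$, and $\kappa,\mu\to x_0/(2n)$. Adding the limit point then closes up the hypersurface as a $C^2$ shrinker.*

*Proof.* (a) Follow $\gamma$ backwards from $s_1$. By (3), $\rho x'$ and $\rho H$ strictly increase in this direction as long as $x>0$. So $\rho\ge\rho x'\ge c>0$. This keeps $\gamma$ in a compact subset of the open half-plane and gives $x'\ge c/\max\rho$. Hence $x$ reaches $0$ in finite time.

(b) Near $b$, the functions $\rho x'$ and $\rho H$ decrease and are bounded in absolute value by $\rho(1+|\gamma|)$. So they have finite limits.

Suppose one of the limits is nonzero. Then $\gamma$ eventually stays in a compact subset of the open half-plane. Thus $b=\infty$, and $\rho$ stays between two positive constants. Since $x$ is bounded, the limit of $\rho x'$ is $0$. Then $x'\to0$ and $|r'|\to1$, which is impossible because $r$ is bounded.

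So both limits vanish, and (4) holds near $b$. Part (a) now provides $s_0$, and (3) extends (4) to $[s_0,b)$.

(c) By (4), $x$ increases. The ratio $r/x$ decreases, since $(r/x)'=-2H/x^2$.

Suppose $x\to\infty$, and write the end as $r=u(x)$. If $u\to0$, then dividing the two formulas in (4) gives $u-xu_x=2H/x'\to\infty$. So $u_x\le-1/x$ for large $x$, contradicting $u>0$.

Suppose instead that $x\to x_0<\infty$. Near $b$, both $x$ and $r/x$ are monotone and bounded, so the end has finite length. Thus $b<\infty$, and $r\to0$ by maximality. For $s<t$ near $b$ we have $r(t)\le r(s)x(t)/x(s)\le2r(s)$, and hence $\rho(t)\le C\rho(s)$. Now (4) gives $x'=O(b-s)$. Therefore $r'\to-1$ and $H\to x_0/2$. By l'Hôpital's rule,
$$
\lim\mu=\lim\frac{\rho x'}{\rho r}=\lim\frac{-x/2}{nr'-r\tau/2}=\frac{x_0}{2n},
$$
and $\kappa=H-m\mu$ has the same limit. So near the axis the hypersurface is a graph $x=f(|y|)$, where $f_r/r$ and $f_{rr}$ have a common finite limit at $0$. Such a graph is $C^2$ across $y=0$. ∎

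## 3. A Wronskian

Where $H>0$, define
$$
z=\frac{\kappa-\mu}H,\qquad
W=\rho H\cdot\frac{x'r'}{r^2}+\rho\kappa\cdot\frac x{2r}
=\frac\rho r\Big(H\mu r'+\frac{\kappa x}2\Big). \tag{5}
$$
These satisfy
$$
z'=\frac{n}{\rho H^2}\,W,\qquad W'=\frac{2\rho H^2r'^2}{r^2}\,z. \tag{6}
$$
For the first equation, write $mz=n\,\frac{\rho\kappa}{\rho H}-1$ and apply the quotient rule with (3).

For the second, differentiate the first expression for $W$. By (3), the terms containing $(\rho H)'$ and $(\rho\kappa)'$ cancel. By (1),
$$
\Big(\frac{x'r'}{r^2}\Big)'=\frac{\kappa(2r'^2-1)-2\mu r'^2}{r^2},\qquad \Big(\frac x{2r}\Big)'=\frac H{r^2}.
$$
So $W'=2\rho H r'^2(\kappa-\mu)/r^2$, as claimed.

**Lemma 2.** *In the situation of Lemma 1(b), either $zW<0$ on all of $[s_0,b)$, or $\gamma$ is the line $r=\sqrt{2m}$ or the semicircle $x^2+r^2=2n$.*

*Proof.* First, $W\to0$ along some sequence $s\to b$. Indeed, if $x\to\infty$, Lemma 1(c) gives a sequence on which $r\ge c>0$, and there $|W|\le C\rho(1+|\gamma|)^2\to0$. If $\gamma$ ends on the $x$-axis, then $\rho/r$ is bounded and the last bracket in (5) tends to $0$.

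By (6),
$$
(zW)'=\frac{nW^2}{\rho H^2}+\frac{2\rho H^2r'^2z^2}{r^2}\ge0,\qquad (W^2)'=\frac{4\rho H^2r'^2}{r^2}\,zW.
$$
If $zW>0$ at some point, then from there on $zW>0$, and $W^2$ is positive and nondecreasing. This contradicts the first paragraph. So $zW\le0$.

If $zW$ vanishes at some point, it therefore vanishes from there on. The formula for $(zW)'$ then gives $W=0$ and $r'z=0$ on that interval, and $z$ is constant there by (6).

- If $z\ne0$, then $r$ is constant, and (1) gives $r=\sqrt{2m}$.
- If $z=0$, then $\kappa=\mu>0$, so $0=W=\frac{\rho\mu}{2r}(2Hr'+x)=\frac12\rho\mu^2\tau$. Hence $|\gamma|$ is a constant $R$, and (1) gives $n/R=R/2$.

ODE uniqueness extends either conclusion to the whole profile. ∎

## 4. Two shrinkers that enter a half-space must meet

This section uses no symmetry. On a shrinker, let $\mathcal L=\Delta-\frac12\langle X,\nabla\,\cdot\,\rangle$. Since $\Delta X=-H\nu$, we have
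$$
\mathcal LX=-\tfrac12X,\qquad \mathcal L|X|^2=2n-|X|^2. \tag{7}
$$

**Lemma 3.** *Let $\Sigma_1,\Sigma_2\subset\mathbb R^{n+1}$ be properly embedded $C^2$ shrinkers with compact boundaries contained in $\{x<0\}$. If both meet $\{x>0\}$, then $\Sigma_1\cap\Sigma_2\neq\emptyset$.*

*Proof.* Let
$$
\varphi(X)=x+\delta(5n-|X|^2),
$$
with $\delta>0$ so small that $\varphi<0$ on each $\partial\Sigma_i$ and $\varphi>0$ somewhere on each $\Sigma_i$. The set $\{\varphi\ge0\}$ is a compact ball. By (7),
$$
\mathcal L\varphi+\tfrac12\varphi=\tfrac\delta2(n+|X|^2)>0. \tag{8}
$$

Suppose that $\Sigma_1$ and $\Sigma_2$ are disjoint. Then $\varphi(p)\varphi(q)/|p-q|^2$ attains a positive maximum $1/\lambda$ over the points $p\in\Sigma_1$, $q\in\Sigma_2$ in this ball. At a maximizing pair $(p,q)$, both $\varphi(p)$ and $\varphi(q)$ are positive. So the function
$$
F(p,q)=|p-q|^2-\lambda\varphi(p)\varphi(q)
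$$
on $\Sigma_1\times\Sigma_2$ has an interior local minimum there, with value $0$. We work at this pair. Put $d=p-q$, so that $\lambda\varphi(p)\varphi(q)=|d|^2$.

*The tangent spaces are mirror images.* Let $v\in T_p\Sigma_1$ be a unit vector. Its reflection in $d^\perp$ is
$$
w=v-\alpha d,\qquad \alpha=2\langle v,d\rangle/|d|^2,
$$
and $2\langle w,d\rangle=-\alpha|d|^2$. The condition $D^p_vF=0$ says that $D_v\varphi(p)=\alpha\varphi(p)$. Since $\varphi$ is quadratic, with $D\varphi(q)=D\varphi(p)+2\delta d$, we get
$$
D_w\varphi(q)=\alpha\big(\varphi(p)-D_d\varphi(p)-\delta|d|^2\big)=\alpha\varphi(q).
$$
Therefore $D^q_wF=\alpha|d|^2-\alpha\lambda\varphi(p)\varphi(q)=0$.

The Euclidean gradient of $F(p,\cdot)$ at $q$ is normal to $\Sigma_2$. It is nonzero, because $F(p,\cdot)$ is convex on $\mathbb R^{n+1}$ and $F(p,p)<0=F(p,q)$. Hence $w\in T_q\Sigma_2$.

*The second-derivative test.* The mixed derivative is
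$$
D^p_vD^q_wF=-2\langle v,w\rangle-\alpha^2\lambda\varphi(p)\varphi(q)=(-2+\alpha^2|d|^2)-\alpha^2|d|^2=-2.
$$
As $v$ runs through an orthonormal basis of $T_p\Sigma_1$, $w$ runs through one of $T_q\Sigma_2$. Summing the nonnegative second derivatives of $F$ in the directions $(v,w)$ gives
$$
\Delta_pF+\Delta_qF\ge4n.
$$
But $\Delta$ and $\mathcal L$ agree at a critical point, so (7) and (8) give
$$
\begin{aligned}
\Delta_pF+\Delta_qF&=4n-|d|^2-\lambda\big(\varphi(q)\,\mathcal L\varphi(p)+\varphi(p)\,\mathcal L\varphi(q)\big)\\
&<4n-|d|^2+\lambda\varphi(p)\varphi(q)=4n.
\end{aligned}
$$
This is a contradiction. ∎

## 5. Proof of Theorem A

Let $\gamma$ be a simple profile other than the $r$-axis. By Lemma 1(b) and reflection, $x$ has a zero. All its zeros are simple.

*The part of $\gamma$ in $\{x>0\}$ is a single arc.* Suppose it contains two maximal arcs. Prolong each slightly past its endpoints on the $r$-axis, keeping the two disjoint, and rotate them. By Lemma 1(c), any other end of these arcs either goes to infinity or closes up at a point of the $x$-axis, which we add. This gives shrinkers $\Sigma_1,\Sigma_2$ as in Lemma 3, so they intersect.

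Since $\gamma$ is simple, they can intersect only at an added point. Near that point both are graphs over a ball in $\mathbb R^n$, and they agree only at its center. The punctured ball is connected, so one graph lies on one side of the other. This contradicts the strong maximum principle.

By reflection, the part of $\gamma$ in $\{x<0\}$ is also a single arc. So $\gamma$ meets the $r$-axis exactly twice if it is closed, and exactly once otherwise.

In the second case, parametrize $\gamma$ so that $x(s)$ has the sign of $s$. Lemma 2 applies, with $s_0=0$, both to $\gamma$ and to its mirror image
$$
\tilde\gamma(s)=(-x(-s),\,r(-s)).
$$
At $s=0$ these curves have the same $r$ and $x'$, and opposite $r'$. By (5) they have the same $z$ and opposite $W$. So $zW$ cannot be negative for both, and by Lemma 2, $\gamma$ is the line or the semicircle. This proves the first assertion.

Off the axis, a connected complete embedded shrinker of revolution is generated by a solution of (1). This solution is maximal by completeness and simple by embeddedness, so the second assertion follows.

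Connectedness is in fact automatic. Every profile other than the $r$-axis crosses that axis, and the argument above applies equally to two arcs lying on disjoint simple profiles. ∎

## 6. Proof of Theorem B

**Shape.** Let $u\not\equiv\sqrt{2m}$ be a positive solution of (2) on $(x_*,\infty)$. By Lemma 1 it extends to $[0,\infty)$ with $H>0$. Thus $h>0$ and $u/x$ decreases. By Lemma 2, $zW<0$ on $[0,\infty)$.

If $z>0>W$, then $\kappa>\mu>0$, and (5) forces $r'<0$. Then $u$ is positive, strictly decreasing and concave on a half-line, which is impossible. So $W>0$, and $z$ strictly increases by (6). Since
$$
z=1-\frac{n\mu}H=1-\frac{2n}{uh},
$$
the product $uh$ strictly increases too.

If $uh$ ever reached $2m$, then (2) would give $u_{xx}\le-c_1/u\le-c_2/x$ for large $x$, with $c_1,c_2>0$. Then $u_x\to-\infty$, contradicting $u>0$. Hence
$$
uh<2m\quad\text{on }[0,\infty).
$$
In particular $u(0)^2<2m$. By (2), $u_{xx}>0$, that is, $\kappa<0$. Now $W>0$ and (5) force $u_x>0$ on $[0,\infty)$.

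So $u_x$ increases, $u/x$ decreases, and $0<u_x<u/x$. By l'Hôpital's rule they have a common limit $\sigma>0$, and $u_x<\sigma<u/x$. For $x>0$ we then have
$$
(u-\sigma x)+x(\sigma-u_x)=h<\frac{2m}u<\frac{2m}{\sigma x},
$$
and both terms on the left are positive. This proves properties 1–4 for $u$. Property 5 follows from Theorem A.

**Uniqueness.** Let $u,v$ be two such solutions with the same $\sigma$, and put $f=u-v$. Subtracting their equations gives $f_{xx}=Af_x-Bf$, where
$$
A=\frac x2(1+u_x^2)+\frac{(u_x+v_x)v_{xx}}{1+v_x^2}\ge0,\qquad B=(1+u_x^2)\Big(\frac12+\frac m{uv}\Big).
$$
By property 2, $B=\beta+O(x^{-2})$ with $\beta=\frac12(1+\sigma^2)$. So for $x\ge1$ the energy $E=f_x^2+\beta f^2$ satisfies
$$
E_x=2Af_x^2+2(\beta-B)ff_x\ge-Cx^{-2}E.
$$
Thus $e^{-C/x}E$ is nonnegative and nondecreasing. It tends to $0$ by property 2, so it vanishes, and $u=v$.

By Lemma 1, every unbounded end of revolution in $\{x>0\}$ is a graph over a half-line. So uniqueness holds among all such ends.

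**Existence.** Fix $\sigma>0$. For $L>0$, take the profile that passes through $(L,\sigma L)$ in the direction $(1,\sigma)$ at $s=s_1$. There $H=0$. By Lemma 1(a), the profile contains a graph $u$ over $[0,L]$ with $h\ge0$. Since $(u/x)_x=-h/x^2$, we have $u\ge\sigma x$. Integrating (3) along this graph gives
$$
2(\rho H)(s)=m\int_s^{s_1}\frac{\rho x}r\le\frac m{\sigma x(s)}\int_s^{s_1}\rho x\le\frac{2m}{\sigma x(s)}\,(\rho x')(s).
$$
That is, $0\le h\le2m/(\sigma x)$. Integrating $(u/x)_x=-h/x^2$ from $x$ to $L$ now yields
$$
\sigma x\le u\le\sigma x+\frac m{\sigma x}\quad\text{on }(0,L]. \tag{9}
$$
So $u$, $1/u$, $u_x=(u-h)/x$ and, by (2), $u_{xx}$ are bounded on compact subsets of $(0,\infty)$, uniformly as $L\to\infty$. By Arzelà–Ascoli, a subsequence converges to a solution on $(0,\infty)$ satisfying (9). By the first part of the proof, it extends to the required $u_\sigma$. ∎
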